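\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\setenumerate{itemsep=3pt,topsep=3pt}
\setenumerate[1]{label=\upshape(\roman*)}
\newcommand\N{{\mathbb N}}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\newcommand\id{\operatorname{id}}
\newcommand\eps{\epsilon}
\newcommand\qT{\mathbf{T}}
\newcommand\PP{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Geodesic trees and minor-free continua]{Geodesic trees and minor-free continua\\ without doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a metric tree is quasisymmetrically equivalent to a geodesic tree if and only if its arcs are uniform quasi-arcs, and that the map can then be taken to be $1$-Lipschitz. The tree need not be doubling. The same criterion decides whether a planar continuum, a compact surface, or any compact space that locally omits some finite trivalent graph is quasisymmetrically equivalent to a geodesic space. On every other Peano continuum there is a metric for which the criterion fails.
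\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem of analysis on metric spaces is to recognize when a metric can be replaced with a better one without changing the quasiconformal geometry of the space. In this paper ``better'' means \emph{geodesic}: any two points are the endpoints of an arc whose length equals their distance.

The admissible changes of metric are the quasisymmetries. Given a homeomorphism $\eta$ of $[0,\infty)$, a homeomorphism $f\colon (X,d)\to (Y,\varrho)$ is \emph{$\eta$-quasisymmetric} if
\[
\frac{\varrho(f(x),f(y))}{\varrho(f(x),f(z))}\le \eta\left(\frac{d(x,y)}{d(x,z)}\right)
\]
for all $x,y,z\in X$ with $x\ne z$. If there is such a map for some $\eta$, then $X$ and $Y$ are \emph{quasisymmetrically equivalent}. This is an equivalence relation; see \cite{He} for background. An \emph{$\eta$-quasi-arc} is an $\eta$-quasisymmetric image of $[0,1]$.

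Tukia and V\"ais\"al\"a \cite{TV} proved that an arc is a quasi-arc exactly when it is doubling and of bounded turning, with quantitative control in both directions. Here a space is \emph{doubling} if each ball can be covered by a bounded number of balls of half the radius. It is of \emph{bounded turning} if any two points lie in a continuum whose diameter is at most a fixed multiple of their distance.

Bonk and Meyer extended this to trees. A \emph{(metric) tree} is a Peano continuum, i.e., a compact, connected, and locally connected metric space, that has more than one point and in which any two points $x\ne y$ are joined by exactly one arc $[x,y]$. They showed that a doubling tree of bounded turning is quasisymmetrically equivalent to a geodesic tree, and that the Hausdorff dimension of the latter can be made arbitrarily close to $1$ \cite[Theorems 1.2 and 1.3]{BM20}. The later uniformization theorems for trees in \cite{BM22, CIV, IV} also concern doubling trees.

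For trees, unlike arcs, the doubling condition is not necessary. Many geodesic trees, such as the Brownian continuum random tree, are not doubling. Bonk and Meyer asked in \cite[Section 10]{BM20} what kind of uniformization is possible without this condition. Our first result determines exactly which trees can be made geodesic by a quasisymmetry. We will use the following condition, a variant of the pseudoconvexity in \cite{TV}.

\begin{definition}
A metric space $(X,d)$ is \emph{$N$-chained} if for all $x,y\in X$ there are points $x=x_0,x_1,\dots,x_N=y$ in $X$ with $d(x_{i-1},x_i)\le \frac12 d(x,y)$ for all $i$. It is \emph{chained} if this is true for some $N\in\N$.
\end{definition}

\begin{theorem}\label{thm:tree}
For a metric tree $(\qT,d)$ the following conditions are equivalent:
\begin{enumerate}
\item $\qT$ is quasisymmetrically equivalent to a geodesic tree.
\item $\qT$ is of bounded turning, and the arcs in $\qT$ are doubling with a common constant.
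\item $\qT$ is $N$-chained for some $N$.
\item There is a geodesic metric $\varrho\le d$ on $\qT$ such that the map $\id\colon(\qT,d)\to(\qT,\varrho)$ is $\eta$-quasisymmetric with $\eta(s)=C\max\{s,s^\beta\}$.
\end{enumerate}
The constants $C,\beta\ge1$ can be chosen to depend only on $N$.
\end{theorem}

Condition (ii) says that the arcs of $\qT$ are uniform quasi-arcs. An analogous condition is necessary in every metric space, and one may hope that it is always sufficient. It is not, and we can say precisely for which underlying topological spaces it is.

\begin{definition}
A space is \emph{locally minor-free} if each point has a neighborhood into which some finite trivalent graph cannot be topologically embedded.
\end{definition}

Trees, subsets of the plane (in particular, Sierpi\'nski carpets), and surfaces are locally minor-free. The Menger curve and the cube $[0,1]^3$ are not. The condition is purely topological and puts no restriction on the metric.

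\begin{theorem}\label{thm:main}
For a compact, locally minor-free metric space $(X,d)$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is quasisymmetrically equivalent to a geodesic space.
\item There is $\eta$ such that any two distinct points of $X$ are the endpoints of an $\eta$-quasi-arc in $X$.
\item $X$ is chained.
\item For each $\alpha\in(0,1)$ there are $C,\beta\ge1$ and a geodesic metric $\varrho$ on $X$ such that $\id\colon(X,d)\to(X,\varrho)$ is $\eta$-quasisymmetric with $\eta(s)=C\max\{s^\alpha,s^\beta\}$.
\end{enumerate}
\end{theorem}

In contrast to the case of trees, one cannot take $\alpha=1$ here, even if $X$ is a topological disk (Proposition~\ref{prop:rug}). The topological hypothesis is also optimal.

\begin{theorem}\label{thm:sharp}
Let $X$ be a Peano continuum that is not locally minor-free. Then the topology of $X$ is induced by a metric that satisfies conditions {\upshape(ii)} and {\upshape(iii)} of Theorem~\ref{thm:main}, but not condition {\upshape(i)}.
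\end{theorem}

Every compact chained space is a Peano continuum (see Lemma~\ref{lem:chain}). So the last two theorems cover all compact topological spaces for which the question arises.

The \emph{conformal dimension} $\operatorname{confdim}(X)$ is the infimum of the Hausdorff dimensions $\dim_H Y$ of the spaces $Y$ quasisymmetrically equivalent to $X$. Our control on $\eta$ shows that it suffices to consider geodesic spaces $Y$.

\begin{cor}\label{cor:dim}
If $X$ is compact, chained, and locally minor-free, then $\operatorname{confdim}(X)$ is the infimum of $\dim_HY$ over the geodesic spaces $Y$ that are quasisymmetrically equivalent to $X$. If $X$ is a chained tree whose conformal dimension is attained, then it is attained by a geodesic tree.
\end{cor}

Kinneberg \cite[Proposition 2.4]{Kin} proved that doubling trees of bounded turning have conformal dimension $1$. Together with this fact, Corollary~\ref{cor:dim} gives back the dimension bound of Bonk and Meyer. It applies equally to the Brownian tree, whose conformal dimension is almost surely $1$ by a theorem of Miller and Tian \cite{MT}.

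We now describe the proofs. In \cite{BM20} the tree is cut into tiles with bounded local combinatorics, and weights are passed from large tiles to small ones. Without doubling there are no such tiles, and we work in the opposite direction. We start with a path metric on a very fine graph in $X$ and correct it at larger and larger scales. Each correction multiplies lengths by a factor that is tiny except near a set that we call a \emph{wall}. Paths of large diameter must meet the wall, while nearby points can be joined by a path that spends only bounded length near it. The thickness of the wall is measured in the path metric already constructed, and for this reason the errors do not accumulate. Multiplying weights across scales is a familiar way to change a metric quasisymmetrically; see \cite{CP}, for example.

In a tree, walls are found by moving away from a root. In a graph with an excluded minor we adapt the buffered cop decomposition of Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than \cite{CCLMST}, which builds on \cite{An, AGGNT}. From there we take the skeletons, and the idea of enlarging a block whenever an older one is cut off. Two additional difficulties arise. First, our distances are obtained by counting paths from a given family and are not additive along paths. This also happens for string graphs, which are treated in \cite{Da, CCTZ}. Second, our walls must have a definite thickness. We give a complete proof of the statement that we need.

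Theorem~\ref{thm:sharp} rests on an averaging argument in graphs of large girth. Such graphs were used in \cite{DHH} as an obstruction in a related problem on changing edge lengths.

The paper is organized as follows. Section~\ref{sec:aux} contains facts about chains and graphs. In Section~\ref{sec:metric} we construct the geodesic metric, assuming that walls exist. Theorem~\ref{thm:tree} is proved in Section~\ref{sec:trees}. Section~\ref{sec:graphs} is the combinatorial part of the argument. It is used in Section~\ref{sec:minorfree} to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:dim}. We prove Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}, and discuss the exponent $\alpha$ and some remaining questions in Section~\ref{sec:remarks}.

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Open and closed balls are denoted by $B(x,r)$ and $\overline B(x,r)$. All spaces are assumed to have more than one point.

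Graphs are finite and simple. A \emph{path} in a graph is a non-empty finite sequence of vertices in which consecutive terms are adjacent; repetitions are allowed. A \emph{length function} $\ell$ assigns a positive number to each edge. It gives each path $P$ a length $\ell(P)$ and defines the shortest-path distance $\dist_\ell$ on the vertices. If the graph is embedded in $(X,d)$, then $\diam(P)$ is the $d$-diameter of the vertex set of $P$. We say that two vertices are \emph{joined by $k$ paths} of some type if they are the endpoints of a concatenation of at most $k$ such paths.

\section{Auxiliary facts}\label{sec:aux}

\begin{lemma}\label{lem:chain}
Let $X$ be compact and $N$-chained, and let $x,y\in X$ be distinct.
\begin{enumerate}
\item For each $k\in\N$ there is a chain of points in $\overline B(x,Nd(x,y))$ that leads from $x$ to $y$ in $N^k$ steps of size at most $2^{-k}d(x,y)$.
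\item There is an arc in $\overline B(x,Nd(x,y))$ with endpoints $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the definition repeatedly to consecutive points. A point inserted at stage $k$ lies within $N2^{-k}d(x,y)$ of the initial point of the step being subdivided. This gives (i). The map that sends $j/N^k$ to the $j$th point of the $k$th chain is well defined and uniformly continuous. It extends to a curve from $x$ to $y$, whose image contains the arc required in (ii).
\end{proof}

\begin{lemma}\label{lem:easy}
In every metric space, the implications {\upshape(i)}$\Rightarrow${\upshape(ii)}$\Rightarrow${\upshape(iii)} in Theorem~\ref{thm:main} hold. Each $\eta$-quasi-arc is $N$-chained with $N=N(\eta)$.
\end{lemma}

\begin{proof}
For the first implication, take images of geodesic segments. Next, let $f$ be an $\eta$-quasisymmetric embedding of $[0,1]$. Comparing $i/N$ with the endpoint of $[0,1]$ farthest from it, we obtain
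\[
d\big(f(\tfrac{i-1}N),f(\tfrac iN)\big)\le \eta(2/N)\,\eta(1)\,d(f(0),f(1)).
\]
The factor on the right is at most $1/2$ for a suitable $N=N(\eta)$. The same argument applies to all subintervals.
\end{proof}

\begin{lemma}\label{lem:graph}
Let $X$ be compact and $N$-chained, and let $\eps>0$. Then there is a connected graph $\Gamma$ embedded in $X$ with the following properties. Each point of $X$ lies within $\eps$ of a vertex, each edge has diameter at most $\eps$, and any two vertices $x,y$ are joined by a path of $\Gamma$ in $\overline B(x,Nd(x,y)+\eps)$.
\end{lemma}

\begin{proof}
Let $s>0$ be small and $A\subset X$ be a finite $s$-dense set. For distinct $a,b\in A$ with $d(a,b)\le3s$ choose an arc $J_{ab}\subset\overline B(a,3Ns)$ from $a$ to $b$. We start with the edgeless graph $A$ and treat these arcs one at a time.

Let $\Gamma_0$ be the graph built so far. There is $\tau>0$ such that points of $\Gamma_0$ at distance at most $\tau$ are joined in $\Gamma_0$ by a curve of diameter at most $s$. The components of $J_{ab}\setminus\Gamma_0$ are open arcs with endpoints on $\Gamma_0$. Only finitely many have diameter at least $\tau/3$, and we add these to $\Gamma_0$. Each remaining portion of $J_{ab}$ can be followed by a chain in $J_{ab}\cap\Gamma_0$ with steps of size at most $\tau$. So the new graph contains a curve $\gamma_{ab}\subset\overline B(a,4Ns)$ from $a$ to $b$ that runs through all the added arcs.

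In the end we have a finite graph $\Gamma$ that is the union of the curves $\gamma_{ab}$. Let $x\in\gamma_{aa'}$ and $y\in\gamma_{bb'}$. Follow an arc from $a$ to $b$ as in Lemma~\ref{lem:chain} by points of $A$ with gaps at most $3s$, and concatenate the corresponding curves. This joins $x$ to $y$ in $\Gamma\cap\overline B(x,Nd(x,y)+C(N)s)$. It remains to take $s$ small and to subdivide the edges.
\end{proof}

A graph has a \emph{$K_t$ minor} if it contains $t$ disjoint connected sets of vertices that are pairwise adjacent. In this case it contains a subdivision of every trivalent graph with at most $t$ vertices \cite[Section 1.7]{Di}. Hence a compact, locally minor-free space has a finite open cover $U_1,\dots,U_m$ such that, for some $t$, no graph embedded in one of the sets $U_i$ has a $K_t$ minor.

\section{Construction of the geodesic metric}\label{sec:metric}

In this section $(X,d)$ is compact and $N$-chained. We first isolate what has to be done at a single scale $r$.

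\begin{definition}\label{def:walls}
Let $\kappa\ge1$. We say that $X$ \emph{has $\kappa$-walls} if there are $r_0>0$ and $C_0\ge2$ for which the following is true. Suppose that $0<r\le r_0$ and $\Lambda\ge1$, that $\Gamma\subset X$ is a connected graph with vertex set $V$ whose edges have diameter at most $r$, and that $\ell\le1/2$ is a length function on $\Gamma$ with
\begin{equation}\label{eq:input}
\dist_\ell(x,y)\ge d(x,y)/r-1\quad\text{for } x,y\in V.
\end{equation}
Then there is a function $\theta\colon V\to[0,\kappa]$, $C_0$-Lipschitz with respect to $\dist_\ell$, such that the length function given on edges $uv$ by
\[
\ell'(uv)\coloneqq\max\{\theta(u),\theta(v),1/\Lambda\}\,\ell(uv)
\]
has the following properties:
\begin{enumerate}[label=\upshape(W\arabic*)]
\item $\dist_{\ell'}(x,y)\ge d(x,y)/r-C_0$ for all $x,y\in V$.
\item $\dist_{\ell'}(x,y)\le C_0$ if $x$ and $y$ are the endpoints of a path $P$ with $\diam(P)\le10Nr$ and $\ell(P)\le\Lambda$.
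\end{enumerate}
\end{definition}

It is essential that $\kappa$ and $C_0$ do not depend on $\Lambda$.

\begin{proposition}\label{prop:metric}
Suppose that $X$ has $\kappa$-walls. Let $\alpha\in(0,1)$, or let $\alpha=1$ if $\kappa=1$. Then there is a geodesic metric $\varrho\lesssim d^\alpha$ on $X$ such that $\id\colon(X,d)\to(X,\varrho)$ is $\eta$-quasisymmetric with $\eta(s)=C\max\{s^\alpha,s^\beta\}$. Here $C$ and $\beta$ depend only on $\alpha$, $N$, $\kappa$, $C_0$, and $\diam(X)/r_0$.
\end{proposition}

\begin{proof}
Choose $0<\delta\le1/(2C_0)$ with $\kappa\delta\le\delta^\alpha\le1/2$, and then $k\in\N$ with $3\cdot2^{-k}\le\delta$. Set $\Lambda\coloneqq N^k$ and $r_n\coloneqq\delta^nr_0$, and define $\beta\ge1$ by $\delta^\beta=\delta/\Lambda$.

Fix a large $M\in\N$, and let $\Gamma$ be a graph as in Lemma~\ref{lem:graph} for $\eps=r_M$. Implicit constants below are independent of $M$.

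\smallskip
\emph{Step 1: length functions.}
Put $\ell_M\equiv1$. We construct length functions $\ell_{M-1},\dots,\ell_0$ with $\ell_n\le\delta^\alpha\ell_{n+1}$ such that for vertices $x,y$ we have
\begin{align}
\dist_{\ell_n}(x,y)&\ge d(x,y)/r_n-C_0,\label{eq:low}\\
\dist_{\ell_n}(x,y)&\le C_0\quad\text{if } d(x,y)\le3r_n \text{ and } n<M.\label{eq:up}
\end{align}
Clearly \eqref{eq:low} holds for $n=M$. Given $\ell_{n+1}$, the function $\ell\coloneqq\delta\ell_{n+1}$ satisfies the assumptions of Definition~\ref{def:walls} with $r=r_n$. We set $\ell_n\coloneqq\ell'$. For $n\le M-2$ we use the number $\Lambda$ fixed above. For $n=M-1$ we use instead a number that exceeds the total $\ell$-length of $\Gamma$. Then $\ell_n\le\kappa\delta\ell_{n+1}\le\delta^\alpha\ell_{n+1}$, and \eqref{eq:low} is (W1).

To check \eqref{eq:up}, suppose $d(x,y)\le3r_n$. If $n=M-1$, we apply (W2) to a simple path provided by Lemma~\ref{lem:graph}. If $n\le M-2$, take the $k$th chain from Lemma~\ref{lem:chain} and move its points to nearest vertices. Its steps then have size at most $3r_{n+1}$. By \eqref{eq:up} at level $n+1$, consecutive points are joined by a path of $\ell_{n+1}$-length at most $C_0$. By \eqref{eq:low}, this path has diameter at most $2C_0r_{n+1}\le r_n$. The concatenation lies in $\overline B(x,(3N+2)r_n)$ and has $\ell$-length at most $\delta C_0N^k\le\Lambda$. So (W2) applies again.

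\smallskip
\emph{Step 2: distortion.}
For $0\le n\le M-1$ and an edge $e$ put
\[
w_n(e)\coloneqq\frac{\ell_0(e)}{\ell_n(e)}=\prod_{j=0}^{n-1}\varphi_j(e),\quad\text{where }\varphi_j\coloneqq\frac{\ell_j}{\ell_{j+1}}.
\]
The exceptional factor $\varphi_{M-1}$ does not occur here. For $j\le M-2$ we have
\begin{equation}\label{eq:phi}
\delta^\beta\le\varphi_j\le\delta^\alpha.
\end{equation}
By the Lipschitz bound on $\theta$, the oscillation of $\log\varphi_j$ on the edges of a path $P$ is at most $\Lambda C_0\delta\,\ell_{j+1}(P)$. For $j<n$ this is at most $\Lambda2^{j+1-n}\ell_n(P)$. Summing over $j$, we see that
\begin{equation}\label{eq:osc}
|\log w_n(e)-\log w_n(e')|\le2\Lambda\,\ell_n(P)\quad\text{for edges $e,e'$ of $P$}.
\end{equation}
For each vertex $x$ fix an edge $e_x$ at $x$ and set $w_n(x)\coloneqq w_n(e_x)$. Write $\sigma\coloneqq\dist_{\ell_0}$.

If $d(x,y)\le3r_n$, then $\sigma(x,y)\lesssim w_n(x)$ by \eqref{eq:up} and \eqref{eq:osc}. If $d(x,y)\ge(C_0+1)r_n$, then by \eqref{eq:low} every path from $x$ to $y$ has an initial subpath of $\ell_n$-length between $1$ and $2$. In this case \eqref{eq:osc} gives $\sigma(x,y)\gtrsim w_n(x)$. Moreover, $\sigma\lesssim1$ by Lemma~\ref{lem:chain} and \eqref{eq:up} for $n=0$.

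Now suppose $d(x,y)>r_{M-2}$, and let $n\ge0$ be minimal with $d(x,y)>r_{n+1}$. Then $n\le M-3$ and $d(x,y)\ge(C_0+1)r_{n+2}$. Since $w_{n+2}(x)\asymp w_n(x)$ and $w_0=1$, it follows that
\[
d(x,y)\asymp r_n\quad\text{and}\quad\sigma(x,y)\asymp w_n(x).
\]
With \eqref{eq:phi} we conclude that for $d(x,y),d(x,z)>r_{M-2}$,
\begin{equation}\label{eq:qs}
\begin{gathered}
(d(x,y)/r_0)^\beta\lesssim\sigma(x,y)\lesssim(d(x,y)/r_0)^\alpha,\\
\sigma(x,y)\le\eta\big(d(x,y)/d(x,z)\big)\,\sigma(x,z),
\end{gathered}
\end{equation}
where $\eta$ has the asserted form. If $d(x,y)\le r_{M-2}$, then $\sigma(x,y)\lesssim\delta^{\alpha M}$.

\smallskip
\emph{Step 3: the limit.}
Let $\pi$ send each point of $X$ to a nearest vertex, and define $\varrho_M(x,y)\coloneqq\sigma(\pi(x),\pi(y))$. These pseudometrics satisfy $\varrho_M\lesssim(d/r_0+\delta^M)^\alpha$. By the Arzel\`a--Ascoli argument, a subsequence converges uniformly on $X\times X$ as $M\to\infty$. The limit $\varrho$ satisfies \eqref{eq:qs} for all $x,y,z\in X$ with $x\ne z$. So it is a metric, and the identity map is $\eta$-quasisymmetric.

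Let $x,y\in X$. Since $\ell_0\le2^{-M}$, a shortest path from $\pi(x)$ to $\pi(y)$ contains a vertex $z_M$ whose $\varrho_M$-distance from both $x$ and $y$ is at most $\frac12\varrho_M(x,y)+2^{-M}$. A limit point of the points $z_M$ along our subsequence is a $\varrho$-midpoint of $x$ and $y$. A compact metric space with midpoints is geodesic.
\end{proof}

\section{Walls in trees}\label{sec:trees}

\begin{proposition}\label{prop:treewalls}
An $N$-chained tree $\qT$ has $1$-walls, with $r_0=\diam(\qT)$ and $C_0=C_0(N)$.
\end{proposition}

\begin{proof}
Let $r$, $\Lambda$, $\Gamma$, $\ell$ be as in Definition~\ref{def:walls}. After rescaling $d$ we may assume $r=1$. The graph $\Gamma$ is a tree. Fix a vertex $o$ as its root.

We define a set $W$ of vertices, moving away from $o$. The root belongs to $W$. Another vertex $v$ belongs to $W$ if $d(v,w)\ge1$, where $w$ is the last point of $W$ before $v$ on $[o,v]$. Then each vertex $v$ lies within distance $1$ of the last point of $W$ on $[o,v]$. Consecutive points of $W$ on $[o,v]$ have distance between $1$ and $2$.

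Let $\tau\colon[0,\infty)\to[0,1]$ be the piecewise linear $1$-Lipschitz function that vanishes at $0$ and on $[5,\infty)$, and equals $1$ on $[1,4]$. Set
\[
\theta(v)\coloneqq\max\{\tau(\dist_\ell(w,v)):w\in W\cap[o,v]\}.
\]
When we pass from a vertex to a child, the only term that can be added to this maximum is $\tau(0)=0$. So $\theta$ is $1$-Lipschitz.

Every simple path in $\Gamma$ is a union of two paths $[x,y]$ with $x\in[o,y]$. Hence it suffices to verify (W1) and (W2) for such $x$ and $y$. We identify $[x,y]$ with an interval $[0,L]$ by means of $\ell$. Let $w_1,\dots,w_m$ be the points of $W$ on $[x,y]$, at positions $t_1<\dots<t_m$.

\smallskip
(W1) If $m=0$, then $d(x,y)\le2$ and there is nothing to prove. Otherwise, $d(x,y)\le d(w_1,w_m)+4$. An edge that meets $[t_i+1,t_i+4]$ has an endpoint in this interval, and so $\ell'=\ell$ on this edge. It follows that
\[
\dist_{\ell'}(x,y)\ge S-1,\quad\text{where } S\coloneqq\sum_{i=1}^{m-1}\min\{t_{i+1}-t_i,3\}.
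\]
Suppose that $g$ of the gaps $t_{i+1}-t_i$ exceed $3$. Each of these contributes $3\ge d(w_i,w_{i+1})+1$ to $S$. They split $w_1,\dots,w_m$ into $g+1$ runs. By \eqref{eq:input}, a run from $w_i$ to $w_j$ contributes $t_j-t_i\ge d(w_i,w_j)-1$. Hence $S\ge d(w_1,w_m)-1$, and $\dist_{\ell'}(x,y)\ge d(x,y)-6$.

\smallskip
(W2) Now $d(x,y)\le10N$ and $L\le\Lambda$. By Lemma~\ref{lem:chain}, we can join $x$ to $y$ by a concatenation of at most $C(N)$ arcs in $\qT$ of diameter at most $1/2$. Since $\qT$ is a tree, these arcs cover $[x,y]$, and each of them meets $[x,y]$ in a connected set. So each contains at most one point $w_i$, and $m\le C(N)$. The edges with an endpoint where $\theta>0$ lie in $[0,6]\cup\bigcup_i[t_i,t_i+6]$. Therefore $\dist_{\ell'}(x,y)\le6(m+1)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
If (i) holds, then the arcs of $\qT$ are uniform quasi-arcs, and (ii) follows from the theorem of Tukia and V\"ais\"al\"a. If (ii) holds, then each arc $[x,y]$ can be covered by a bounded number of open balls of radius $d(x,y)/4$. Since the arc is connected, this gives (iii). Propositions~\ref{prop:treewalls} and~\ref{prop:metric} show that (iii) implies (iv), where we multiply $\varrho$ by a constant to achieve $\varrho\le d$. Finally, (iv) clearly implies (i).
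\end{proof}

\section{Walls in graphs with an excluded minor}\label{sec:graphs}

In a graph with a length function, we call a path of length at most $2$ a \emph{jump}. A family of paths is \emph{admissible} if it contains all jumps and is closed under taking subpaths and under reversal. One should think of the paths of small diameter. Their lengths are not controlled.

\begin{proposition}\label{prop:graph}
For each $t$ there is $C=C(t)$ with the following property. Let $G$ be a graph without a $K_t$ minor, $\ell\le1/2$ be a length function, and $\PP$ be an admissible family. Then there is a set $W$ of vertices such that:
\begin{enumerate}
\item The endpoints of each path that avoids $W$ are joined by $C$ paths from $\PP$.
\item The endpoints of each path in $\PP$ are joined by $C$ paths, each of which is a jump or a path $P\in\PP$ with $\dist_\ell(P,W)\ge1/2$.
\end{enumerate}
\end{proposition}

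The proof takes up this section. We may assume that $G$ is connected. We denote by $B(v)$ the set of vertices within $\ell$-distance $1$ of $v$.

Let $A$ be a set of vertices. A path $P\in\PP$ is \emph{deep} in $A$ if $B(v)\subset A$ for all vertices $v$ of $P$. An \emph{$A$-move} is a jump contained in $A$ or a path that is deep in $A$. Let $D_A(x,y)$ be the least number of $A$-moves needed to join $x$ and $y$ (possibly $\infty$). Subpaths of $A$-moves are $A$-moves, and so are edges in $A$. If $A\subset A'$, then $D_{A'}\le D_A$.

The following lemma replaces the Voronoi partition, which behaves badly for such distances.

\begin{lemma}\label{lem:share}
Let $E_1,\dots,E_m\subset Z$, and suppose that $D_Z(v,E_1\cup\dots\cup E_m)\le3$ for all $v\in Z$. Then $Z$ is a disjoint union of possibly empty sets $Z_1,\dots,Z_m$ such that $E_m\subset Z_m$, each component of $Z_i$ meets $E_i$, and $D_Z(v,E_i)\le3\cdot2^m$ for $v\in Z_i$.
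\end{lemma}

\begin{proof}
Put $F_i\coloneqq E_i\cup\dots\cup E_m$ and $R_i\coloneqq3\cdot2^{i-1}$. We construct sets $Z=Y_1\supset\dots\supset Y_m$ with $F_i\subset Y_i$ such that each vertex of $Y_i$ is joined to $F_i$ by $R_i$ $Z$-moves that lie in $Y_i$.

Given $Y_i$ with $i<m$, let $A$ be the set of vertices that are joined to $F_{i+1}$ by $R_i$ such moves. These routes lie in $A$. Let $Z_i$ be the union of the components of $Y_i\setminus A$ that meet $E_i$, and let $Y_{i+1}\coloneqq Y_i\setminus Z_i$.

Each $v\in Y_i\setminus A$ has a route of at most $R_i$ moves in $Y_i$ to $E_i$. If $v\notin Z_i$, then this route must meet $A$. Until it does, it stays in the component of $Y_i\setminus A$ that contains $v$, and hence in $Y_{i+1}$. Continuing in $A$, we join $v$ to $F_{i+1}$ by $2R_i$ moves in $Y_{i+1}$. This completes the inductive step. At the end we set $Z_m\coloneqq Y_m$.
\end{proof}

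\subsection*{Domains, blocks, and zones}
We fix the constants
\[
R\coloneqq3\cdot2^t+1,\quad R'\coloneqq t(R+2),\quad M\coloneqq2R'+4,\quad K\coloneqq t^2M.
\]
We will recursively define connected sets of vertices called \emph{domains}. Each domain $\Omega$ comes with a list $B_1,\dots,B_k$ of \emph{blocks} and a number $j\in\{0,\dots,k\}$. The sets $B_1,\dots,B_k,\Omega$ are connected, disjoint, and pairwise adjacent, and so $k+1<t$. The first domain is the whole vertex set, with $k=j=0$. A domain is processed in four steps.

\smallskip
(a) Pick $o\in\Omega$. For each $i\le k$ choose a neighbor of $B_i$ in $\Omega$, and join $o$ to it by the least possible number of $\Omega$-moves. Let $T$ consist of $o$ and all vertices on these routes. We call $o$ and the endpoints of the moves \emph{marks}. The function $D_\Omega(o,\cdot)$ takes each value on at most $t$ marks. Using these values modulo $M$, we color the marks with $tM$ colors so that distinct marks of the same color have $D_\Omega$-distance at least $M$.

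\smallskip
(b) For $j<i\le k$ let $E_i$ be the set of neighbors of $B_i$ in $\Omega$. Let $E_{k+1}\coloneqq T$ and $E\coloneqq E_{j+1}\cup\dots\cup E_{k+1}$. The \emph{core} of $\Omega$ is the set $\{v\in\Omega:D_\Omega(v,E)\le2\}$. The \emph{zone} $Z$ of $\Omega$ is the set of vertices joined to the core by a jump in $\Omega$.

If $v$ lies in the core and $B(v)\subset\Omega$, then $B(v)\subset Z$. So each $\Omega$-move in the core is a $Z$-move. It follows that $D_Z(\cdot,E)\le3$ on $Z$, and that each vertex of $T$ has $D_Z$-distance at most $1$ from a mark.

\smallskip
(c) Lemma~\ref{lem:share} splits $Z$ into sets $Z_{j+1},\dots,Z_{k+1}$. We form the \emph{updated list}
\[
B_1,\ \dots,\ B_j,\ B_{j+1}\cup Z_{j+1},\ \dots,\ B_k\cup Z_k,\ Z_{k+1}.
\]
Since $T\subset Z_{k+1}$, these sets are connected, disjoint, and pairwise adjacent. We regard $B_i\cup Z_i$ as the same block as $B_i$. The last block is \emph{born} in $\Omega$, and the marks from (a) are its marks. The blocks in positions $i>j$ are called \emph{active} in $\Omega$.

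\smallskip
(d) Each component $\Omega'$ of $\Omega\setminus Z$ becomes a domain, a \emph{child} of $\Omega$. Its list is obtained from the updated list by deleting the blocks not adjacent to $\Omega'$. The \emph{former position} of a block of $\Omega'$ is its position before the deletion. The number $j'$ of $\Omega'$ is the largest number such that the first $j'$ blocks of the updated list are all retained.

\smallskip
The process terminates, and the zones partition the vertex set. Apart from its birth, a block is active precisely when its position has just dropped. So along a nested sequence of domains, the positions in which a given block is active are strictly decreasing. In particular, it is active at most $t$ times.

\subsection*{Cells}
Along with this construction, we assign to each vertex $v$ a mark $p(v)$ of the block that it joins. Consider a domain $\Omega$ with zone $Z$, an active position $i$, and a mark $p$ of the corresponding block. If $i=k+1$, let $E(i,p)\coloneqq\{p\}$. If $i\le k$, let $E(i,p)$ be the set of vertices in $\Omega$ that have a neighbor $u\in B_i$ with $p(u)=p$. The associated \emph{cell} of $\Omega$ is
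\[
Q=Q(\Omega,i,p)\coloneqq\{v\in Z:D_Z(v,E(i,p))\le R\}.
\]
By Lemma~\ref{lem:share}, each $v\in Z_i$ lies in $Q(\Omega,i,p)$ for some $p$. We choose one such mark as $p(v)$.

The \emph{enlarged cell} $Q^+$ is the set of vertices joined to $Q$ by a jump in $Z$. The \emph{class} of $Q$ and $Q^+$ is the pair formed by $i$ and the color of $p$. There are at most $K$ classes, and we order them lexicographically.

Let $\Omega_0\supset\Omega$ be the domain in which the block was born. Each time the block is active, the route back to a mark grows by at most one edge, $R$ moves, and one jump. All of these are $\Omega_0$-moves. Hence
\begin{equation}\label{eq:radius}
D_{\Omega_0}(v,p)\le R'\quad\text{for } v\in Q^+.
\end{equation}
So two distinct enlarged cells of $\Omega$ of the same class have $D_\Omega$-distance at least $M-2R'=4$. In particular, they are disjoint, and we have the following fact.
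\begin{enumerate}[label=$(*)$]
\item If $P$ is deep in $\Omega$, then the union of the sets $B(v)$, $v\in P$, meets at most $K$ enlarged cells of $\Omega$.
\end{enumerate}

We now assign each vertex in the zone of $\Omega$ to the enlarged cell of $\Omega$ of highest class that contains it. The vertices assigned to the same enlarged cell form a \emph{part}. Let $W$ be the set of endpoints of all edges that join different parts.

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
A path that avoids $W$ stays in one part. Since all moves belong to $\PP$, statement (i) follows from \eqref{eq:radius}.

Call a path \emph{free} if it is a jump or is deep in some part. A path that is deep in a part has distance at least $1/2$ from $W$, because $\ell\le1/2$. Let $D(x,y)$ be the least number of free paths needed to join $x$ and $y$. To prove (ii), we must bound $D$ on the endpoints of paths in $\PP$.

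We will use the following observation twice. Suppose that some vertices of a path $P$ from $x$ to $y$ carry a label, and that at most $K$ labels occur. Suppose that $D\le a$ for any two vertices with the same label, and $D\le b$ for the endpoints of each maximal unlabeled subpath. Then
\begin{equation}\label{eq:reroute}
D(x,y)\le(K+1)(a+b+2).
\end{equation}
Indeed, we travel along $P$, and on reaching a labeled vertex we pass directly to the last vertex with the same label. This happens at most $K$ times.

\smallskip
\emph{Claim 1.} There is $c=c(t)$ such that $D(v,p)\le c$ whenever $v$ lies in an enlarged cell with mark $p$.

\smallskip
We use downward induction on the class, for all domains at once. Let $Q=Q(\Omega,i,p)$, and let $c'\ge0$ be a bound that is valid for all cells of higher class. A vertex $v\in Q^+$ is joined to some $z\in E(i,p)$ by one jump and $R$ $Z$-moves that lie in $Q$. Either $z=p$, or $z$ has a neighbor $u\in B_i$ with $p(u)=p$. In the second case, $u$ joined the block when it was active in a position larger than $i$. So $u$ lies in a cell of higher class with mark $p$. In both cases $D(z,p)\le c'+1$.

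It remains to consider a path $P$ in $Q$ that is deep in $Z$. If $x\in P$ and $B(x)$ meets an enlarged cell of $\Omega$ of higher class than $Q$, we label $x$ with one such cell. By $(*)$ there are at most $K$ labels. Vertices with the same label have $D$-distance at most $2c'+2$. If $x$ is unlabeled, then $B(x)$ lies in $Q^+$ and misses all enlarged cells of $\Omega$ of higher class. Thus $B(x)$ lies in the part of $Q^+$. So the unlabeled subpaths are free, and \eqref{eq:reroute} bounds the $D$-distance between the endpoints of $P$ in terms of $c'$ and $K$. There are at most $K$ classes, and Claim 1 follows.

\smallskip
Let $P$ be deep in a domain $\Omega$. We say that $P$ is \emph{anchored} at a block of $\Omega$ if a jump in $\Omega$ joins a vertex of $P$ to a neighbor of this block. Let $h(P,\Omega)<t$ be the largest former position of such a block, and $h(P,\Omega)\coloneqq0$ if there is none. Define $b_t\coloneqq0$ and $b_h\coloneqq(K+1)(2c+4+b_{h+1})$ for $0\le h<t$. These numbers decrease as $h$ increases.

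\smallskip
\emph{Claim 2.} The endpoints of $P$ have $D$-distance at most $b_h$, where $h=h(P,\Omega)$.

\smallskip
We use induction on $\#\Omega$. Let $Z$ and $j$ be the zone and the number of $\Omega$. If $x\in P$ and $B(x)$ meets $Z$, we label $x$ with a cell of $\Omega$ that meets $B(x)$. There are at most $K$ labels by $(*)$. By Claim 1, vertices with the same label have $D$-distance at most $2c+2$.

If $h>j$, then $P$ is anchored at an active block, and so it lies in the core of $\Omega$. Then all its vertices are labeled, and \eqref{eq:reroute} gives the claim. We may therefore assume $h\le j$.

Each maximal unlabeled subpath $P'$ is deep in a child $\Omega'$ of $\Omega$. Suppose that a jump in $\Omega$ joins $P'$ to $Z$. If we stop it just before it enters $Z$, it anchors $P'$ in $\Omega'$ at a block that was active in $\Omega$. Hence in this case
\begin{equation}\label{eq:gain}
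h(P',\Omega')>j\ge h.
\end{equation}

If $P$ has a labeled vertex, then each $P'$ is adjacent to a labeled vertex. So it is joined to $Z$ by a path in $\Omega$ of length at most $3/2$, and \eqref{eq:gain} holds. The claim then follows from the induction hypothesis and \eqref{eq:reroute}, with $b=b_{h+1}$.

If $P$ has no labeled vertex, then $P'=P$, and it is enough to show that $h(P,\Omega')\ge h$. This is trivial for $h=0$. Otherwise, consider a jump that anchors $P$ at the block with former position $h$. Since $h\le j$, this block is $B_h$. If the jump meets $Z$, then \eqref{eq:gain} holds. If not, it lies in $\Omega'$, and still anchors $P$ at $B_h$, whose former position for $\Omega'$ is $h$. Claim 2 follows.

\smallskip
Every path in $\PP$ is deep in the first domain. So (ii) holds with the constant $b_0$.
\end{proof}

\section{Locally minor-free spaces}\label{sec:minorfree}

The freedom in the choice of $\PP$ allows us to apply Proposition~\ref{prop:graph} in several overlapping open sets, one after the other.

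\begin{proposition}\label{prop:mfwalls}
A compact, $N$-chained, locally minor-free space $X$ has $\kappa$-walls for some $\kappa\ge1$.
\end{proposition}

\begin{proof}
Let $U_1,\dots,U_m$ and $t$ be as at the end of Section~\ref{sec:aux}, and let $C=C(t)\ge1$ be the constant in Proposition~\ref{prop:graph}. Choose $\lambda>0$ so that each ball of radius $\lambda$ lies in some $U_i$. Put $X_i\coloneqq\{x:B(x,\lambda/2)\subset U_i\}$. Then each set of diameter at most $\lambda/2$ lies in some $X_i$. We set
\[
L\coloneqq10NC+2,\quad\kappa\coloneqq4(L+1),\quad r_0\coloneqq\lambda/\kappa.
\]

Let $r$, $\Lambda$, $\Gamma$, $\ell$ be as in Definition~\ref{def:walls}. Let $\PP_0$ be the family of all paths $P$ with $\diam(P)\le10Nr$ and $\ell(P)\le2\Lambda$. It is admissible by \eqref{eq:input}. Let $G_i$ be the subgraph of $\Gamma$ induced by the vertices within $d$-distance $\lambda/4$ of $X_i$. It lies in $U_i$ and so has no $K_t$ minor.

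We define admissible families $\PP_0\supset\PP_1\supset\dots\supset\PP_m$. Given $\PP_{i-1}$, apply Proposition~\ref{prop:graph} to $G_i$ and the paths of $\PP_{i-1}$ that lie in $G_i$. Let $W_i$ be the intersection of the resulting set with $X_i$. Let $\PP_i$ consist of all jumps and all $P\in\PP_{i-1}$ with $\dist_\ell(P,W_i)\ge1/2$. Here the distance is taken in $\Gamma$.

By \eqref{eq:input}, a path of length less than $1/2$ that starts in $W_i$ stays within distance $2r$ of $X_i$, and so lies in $G_i$. Thus for paths in $G_i$ it does not matter in the definition of $\PP_i$ whether we use the distance in $\Gamma$ or in $G_i$. Moreover, each path in $\PP_{i-1}\setminus\PP_i$ stays within $(10N+2)r\le\lambda/4$ of $X_i$, and so lies in $G_i$. By Proposition~\ref{prop:graph}~(ii), the endpoints of each path in $\PP_{i-1}$ are therefore joined by $C$ paths from $\PP_i$.

Put $W\coloneqq W_1\cup\dots\cup W_m$ and
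\[
\theta(v)\coloneqq\kappa\min\big\{1,\max\{0,2-4\dist_\ell(v,W)\}\big\}.
\]
This function is $4\kappa$-Lipschitz. A path in $\PP_m$ is a jump, or else $\theta$ vanishes on it. In both cases its $\ell'$-length is at most $2\kappa$. So (W2) holds with the constant $2\kappa C^m$.

To prove (W1), consider a path from $x$ to $y$. Starting at $x$, cut it each time it first reaches $d$-distance at least $Lr$ from the previous cut point. This gives at least $d(x,y)/((L+1)r)-1$ complete pieces. Each piece has diameter at most $2(L+1)r\le\lambda/2$, and so lies in some $X_i$. Its endpoints have distance greater than $10NCr$. Hence it meets $W_i$, by Proposition~\ref{prop:graph}~(i). It has $\ell$-length at least $1$ by \eqref{eq:input}. Since $\theta=\kappa$ within distance $1/4$ of $W$, its $\ell'$-length is at least $\kappa/4=L+1$. We conclude that $\dist_{\ell'}(x,y)\ge d(x,y)/r-(L+1)$.
\end{proof}

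\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have (i)$\Rightarrow$(ii)$\Rightarrow$(iii) by Lemma~\ref{lem:easy}, and (iii)$\Rightarrow$(iv) by Propositions~\ref{prop:mfwalls} and~\ref{prop:metric}. The implication (iv)$\Rightarrow$(i) is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Let $(Y,d)$ be quasisymmetrically equivalent to $X$. Since $X$ satisfies condition (i) of Theorem~\ref{thm:main}, so does $Y$, and hence $Y$ is chained. For each $\alpha<1$ we obtain a geodesic metric $\varrho\lesssim d^\alpha$ on $Y$ that is quasisymmetrically equivalent to $d$. Then $\dim_H(Y,\varrho)\le\dim_H(Y,d)/\alpha$. For trees we may take $\alpha=1$.
\end{proof}

\section{Metrics that cannot be made geodesic}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. So $X$ is a Peano continuum with a point $p$ all of whose neighborhoods contain every finite trivalent graph. We will place graphs near $p$ that carry two evenly distributed families of paths. The paths in both families have diameter about $n$, but they consist of $2n$ and $n^2$ edges, respectively. We will arrange that there is no efficient way to avoid the longer paths.

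\subsection*{The graphs}
The group $\langle a,b\mid b^2=1\rangle$ is residually finite. So for each $n\ge10$ it has a finite quotient whose Cayley graph $G_n$ is trivalent and has no cycle of length at most $R_n\coloneqq n^n$. Its edges are the \emph{$a$-edges} $\{v,va\}$ and the \emph{$b$-edges} $\{v,vb\}$. We regard $G_n$ as a continuum, with the geodesic metric $d_n$ in which every edge has length $e_n$. The numbers $e_n>0$ are chosen so small that
\begin{equation}\label{eq:en}
R_ne_n+\diam(G_n,d_n)\le2^{-n}\quad\text{and}\quad(n+1)^3e_{n+1}<e_n.
\end{equation}

\subsection*{A geodesic metric}
By the theorem of Bing \cite{Bi2} and Moise \cite{Mo}, the topology of every Peano continuum is induced by a geodesic metric. Let $\sigma_0$ be such a metric on $X$. We modify it in the spirit of Bing's method for extending geodesic metrics \cite{Bi1}.

Inductively, we embed $G_n$ in $X\setminus\{p\}$ close to $p$. This is possible, because one of two disjoint copies misses $p$. Let $u_n$ be the $\sigma_0$-distance to $G_n$. There is a continuous, concave, non-decreasing function $\omega$ with $\omega(0)=0$ and $d_n\le\omega(\sigma_0)$ on $G_n$. Choose $0<s_n\le e_n$ with $\omega(s_n)\le e_n$, and put $Z_n\coloneqq\{u_n\le s_n\}$. We can make these choices so that $p\notin Z_n$ and
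\[
\max_{Z_{n+1}}\sigma_0(p,\cdot)\le\tfrac12\min_{Z_n}\sigma_0(p,\cdot).
\]
Adding a linear function to $\omega$, we obtain a function $\omega_n\ge\omega$ with $\omega_n(0)=0$ and $\omega_n(s_n)=2^{-n}$. Its right derivative $\omega_n'$ is non-increasing and at least $1$.

Let $\psi\coloneqq\omega_n'(u_n)$ on $Z_n\setminus G_n$, and $\psi\coloneqq1$ outside the sets $Z_n$. Let $\mu$ be the Borel measure that equals $d_n$-length on each $G_n$, and elsewhere has density $\psi$ with respect to the Hausdorff $1$-measure of $\sigma_0$. Define $\sigma(x,y)$ as the infimum of $\mu(J)$ over all (possibly degenerate) arcs $J$ from $x$ to $y$. This function satisfies the triangle inequality.

An \emph{excursion} from $G_n$ is an arc $J$ that meets $G_n$ exactly in its endpoints $x,y$. Let $l$ be its $\sigma_0$-length. The point at arclength $s$ from $x$ satisfies $u_n\le s$, and so $\mu(J)\ge\omega_n(\min\{l,s_n\})$. It follows that
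\begin{equation}\label{eq:exc}
\mu(J)\ge d_n(x,y),\quad\text{and}\quad d_n(x,y)\le e_n\ \text{ if }\mu(J)<2^{-n}.
\end{equation}
In an arc with endpoints on $G_n$ we can replace all excursions with $d_n$-geodesics. By \eqref{eq:exc} this shows that $\sigma=d_n$ on $G_n$.

\begin{lemma}
The function $\sigma$ is a geodesic metric that induces the topology of $X$.
\end{lemma}

\begin{proof}
Let $x\ne y$, where we may assume $x\ne p$. If the two points do not lie in the same graph $G_n$, then every arc between them has $\sigma_0$-length bounded from below outside the graphs. Since $\psi\ge1$, we have $\sigma(x,y)>0$ in all cases.

Next we show that $\sigma(x,y)\to0$ as $y\to x$. This is clear if $x\ne p$ lies in none of the graphs, because $\psi$ is bounded near $x$. For $y\in Z_n$, a shortest $\sigma_0$-geodesic from $y$ to $G_n$ has measure $\omega_n(u_n(y))$. This settles the case $x\in G_n$. It also shows that any two points of $Z_n$ are joined in $Z_n$ by an arc of measure at most $3\cdot2^{-n}$. For $x=p$, take a $\sigma_0$-geodesic from $y$ to $p$, and replace the portion between its first and last point in each $Z_n$ with such an arc. If $y$ is close to $p$, only large $n$ occur, and the resulting curve has small measure.

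Since $X$ is compact and connected, $\sigma$ is finite and induces the topology. As $\mu$ has no atoms, $\sigma$ has approximate midpoints. By compactness it is geodesic.
\end{proof}

\subsection*{The metric $d$}
Let $d_n'$ be the geodesic metric on $G_n$ obtained from $d_n$ by shortening all $a$-edges by the factor $1/n$. Since $d_n'\le\sigma$ on $G_n$, the formula
\[
\sigma_n'(x,y)\coloneqq\min\Big\{\sigma(x,y),\ \min_{u,v\in G_n}\big(\sigma(x,u)+d_n'(u,v)+\sigma(v,y)\big)\Big\}
\]
defines a metric on $X$ that agrees with $d_n'$ on $G_n$. The function $F_n(s)\coloneqq\min\{s,n^{3/4}s^{1/4}\}$ is concave and strictly increasing. We define
\[
\beta_n\coloneqq\sqrt{e_n}\,F_n(\sigma_n'/e_n)\quad\text{and}\quad d\coloneqq\max\Big\{\sqrt\sigma,\ \sup_n\beta_n\Big\}.
\]
We have $F_n(s)\le\sqrt s$ unless $1<s<n^3$. So $d=\sqrt\sigma$, except when $\sigma$ lies in one of the disjoint intervals $(e_n,n^3e_n)$. In that case $d=\max\{\sqrt\sigma,\beta_n\}\le\sqrt{n^3e_n}$. Hence $d$ is a metric that induces the topology of $X$.

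When $n$ is fixed, we will \emph{normalize} as follows. We divide $\mu$, $\sigma$, $\sigma_n'$, $d_n'$ by $e_n$, divide $d$ and $\beta_n$ by $\sqrt{e_n}$, and drop the index $n$. Then the edges of $G$ have $\sigma$-length $1$. By \eqref{eq:en} and \eqref{eq:exc}, the endpoints of an excursion of measure less than $R+\diam_\sigma(G)$ have $\sigma$-distance at most $1$. Let $h(x)$ be the $\sigma$-distance from $x$ to $G$, and $\pi(x)\in G$ be a $\sigma$-nearest point.

\begin{lemma}\label{lem:proj}
With this normalization, the following statements are true.
\begin{enumerate}
\item If $h(x),h(y)\le R/4$, then $\sigma(\pi(x),\pi(y))\le\sigma(x,y)+1$. If in addition $x$ and $y$ are joined by an arc of measure at most $R/3$ that misses $G$, then $\sigma(\pi(x),\pi(y))\le1$.
\item If $x_0,\dots,x_k$ lie in this order on a $\sigma$-geodesic and $\sigma(x_0,x_k)\le16n^3$, then
\[
\sum_{i=1}^k\sigma'(x_{i-1},x_i)\le\sigma'(x_0,x_k)+2k+2.
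\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u\in G$. Take almost optimal arcs from $x$ to $\pi(x)$ and from $x$ to $u$, and stop them at their first points $x'$ and $x''$ in $G$. Then $x'$ is arbitrarily close to $\pi(x)$. If $x'\ne x''$, the two stopped arcs contain an excursion from $x'$ to $x''$ of measure less than $R+\diam_\sigma(G)$. So $\sigma(x',x'')\le1$, and in the limit
\begin{equation}\label{eq:tripod}
\sigma(x,u)\ge h(x)+\sigma(\pi(x),u)-1.
\end{equation}
We may assume $h(y)\le h(x)$. Then \eqref{eq:tripod} with $u=\pi(y)$ gives the first assertion. For the second, combine the given arc with almost optimal arcs from $x$ to $\pi(x)$ and from $y$ to $\pi(y)$, stopped as before, and use the bound for excursions again.

(ii) If $h(x_0)>16n^3$, then $\sigma'(x_0,x_k)=\sigma(x_0,x_k)$, and the inequality follows from $\sigma'\le\sigma$. So we may assume that $h(x_i)\le32n^3\le R/4$ for all $i$. Put $A(x,y)\coloneqq\sigma(\pi(x),\pi(y))-d'(\pi(x),\pi(y))\ge0$. We claim that
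\begin{equation}\label{eq:saving}
|\sigma(x,y)-A(x,y)-\sigma'(x,y)|\le2\quad\text{for } x,y\in\{x_0,\dots,x_k\}.
\end{equation}
Indeed, \eqref{eq:tripod} shows that for $u,v\in G$,
\begin{align*}
\sigma(x,u)+d'(u,v)+\sigma(v,y)&\ge h(x)+h(y)+d'(\pi(x),\pi(y))-2\\
&\ge\sigma(x,y)-A(x,y)-2.
\end{align*}
This gives the lower bound for $\sigma'$. The upper bound is clear if $\sigma(\pi(x),\pi(y))\le1$. Otherwise, almost optimal arcs from $x$ to $y$ meet $G$ by (i). Then \eqref{eq:tripod} gives
\[
\sigma(x,y)\ge h(x)+h(y)+\sigma(\pi(x),\pi(y))-2\ge\sigma'(x,y)+A(x,y)-2,
\]
and \eqref{eq:saving} follows.

By (i), the points $\pi(x_i)$ have mutual $\sigma$-distance at most $17n^3$. The $d'$-geodesics between them have $\sigma$-length at most $17n^4<R/4$, and balls of radius $R/4$ in $G$ are trees. So $A(x_i,x_j)$ is $1-1/n$ times the length of the part of $[\pi(x_i),\pi(x_j)]$ that lies on $a$-edges, where the arc is taken in the tree around $\pi(x_0)$. Hence $A(x_0,x_k)\le\sum_iA(x_{i-1},x_i)$. Together with \eqref{eq:saving} this proves (ii).
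\end{proof}

\begin{lemma}\label{lem:qarcs}
The $\sigma$-geodesic segments are uniform quasi-arcs in $(X,d)$.
\end{lemma}

\begin{proof}
By the theorem of Tukia and V\"ais\"al\"a it suffices to show that they are of bounded turning and doubling, with absolute constants.

Let $y$ lie between $x$ and $z$ on a $\sigma$-geodesic. Fix $n$ and normalize. If $\sigma(x,z)\notin(1,n^3)$, then $\beta(x,y)\le F(\sigma(x,z))\le\sqrt{\sigma(x,z)}$. Otherwise, Lemma~\ref{lem:proj}~(ii) gives $\beta(x,y)\le\beta(x,z)+6\le7d(x,z)$. It follows that $d(x,y)\le7d(x,z)$, which implies bounded turning.

For the doubling property it is enough to bound $k$ when $x_0,\dots,x_k$ lie in order on a $\sigma$-geodesic, $d(x_0,x_k)\le\Delta$, and $d(x_{i-1},x_i)\ge\Delta/4$ for all $i$. Since $\sigma(x_0,x_k)\le\Delta^2$, at most $256$ steps satisfy $\sqrt{\sigma(x_{i-1},x_i)}\ge\Delta/16$. For each other step there is $n$ with $\beta_n(x_{i-1},x_i)\ge\Delta/4$, and then
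\[
\sqrt{e_n}<\Delta/16<\Delta/4\le\sqrt{n^3e_n}.
\]
So $n$ is the same for all these steps. We normalize, and let $m$ be the least value of $\sigma'$ on such a step. Then $m\ge F(m)\ge\Delta/4>4$. Also $F(256m)\ge4F(m)\ge\Delta$, and so $\sigma'(x_0,x_k)\le256m$. As $\sigma(x_0,x_k)\le\Delta^2\le16n^3$, Lemma~\ref{lem:proj}~(ii) gives
\[
(k-256)m\le256m+2k+2\le256m+(k+1)m/2.
\]
Hence $k\le1025$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemmas~\ref{lem:qarcs} and~\ref{lem:easy}, the metric $d$ satisfies (ii) and (iii). Suppose that there is a geodesic metric $\varrho$ on $X$ for which $\id\colon(X,d)\to(X,\varrho)$ is a quasisymmetry. Fix a large $n$ and normalize. The implicit constants below are independent of $n$.

For a vertex $v$ of $G$ put $w(v)\coloneqq\varrho(v,va)>0$. We have $\sqrt\sigma\le d\le\max\{1,\sigma\}$ whenever $\sigma\le n^3$. So quasisymmetry gives
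\begin{equation}\label{eq:unit}
\varrho(x,y)\asymp w(v)\quad\text{if } x,y\in\overline B_\sigma(v,6)\text{ and }\sigma(x,y)\ge1.
\end{equation}
Let $v^*\coloneqq va^{n^2}$. Then $\sigma(v,v^*)=n^2$ and $\sigma'(v,v^*)=n$, and so $d(v,v^*)=n$. On the other hand, $\sigma'(v,v(ab)^n)=n+1$, and so $d(v,v(ab)^n)\ge n$. Therefore
\begin{equation}\label{eq:fast}
\varrho(v,v^*)\lesssim\varrho(v,v(ab)^n)\lesssim\sum_{i=0}^{n-1}w(v(ab)^i).
\end{equation}

Let $\gamma$ be a $\varrho$-geodesic from $v$ to $v^*$. We claim that $\gamma$ meets $\overline B_\sigma(va^i,5)$ for $0\le i\le n^2$. By Lemma~\ref{lem:easy}, $(\gamma,d)$ is $N$-chained with $N$ independent of $n$. So Lemma~\ref{lem:chain} gives a chain on $\gamma$ from $v$ to $v^*$ with $N^{\lceil\log_2n\rceil}$ steps of $d$-size, and hence $\sigma$-size, at most $1$. If $n$ is large, the number of steps is at most $R/100$.

We keep only the points of the chain with $h\le2$. The first and last point of a run of discarded points are joined by an arc of measure at most $R/50$ that misses $G$. So by Lemma~\ref{lem:proj}~(i), the projections of consecutive retained points have $\sigma$-distance at most $5$. Joining these projections, we obtain a curve in $G$ from $v$ to $v^*$ of length at most $R/20$. It lies in a ball that is a tree, and so passes through every vertex $va^i$. The claim follows.

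Since $\gamma$ also leaves each ball $\overline B_\sigma(va^i,6)$, its $\varrho$-length in this ball is $\gtrsim w(va^i)$ by \eqref{eq:unit}. No point lies in more than $13$ of these balls. Hence
\begin{equation}\label{eq:slow}
\sum_{i=0}^{n^2-1}w(va^i)\lesssim\varrho(v,v^*).
\end{equation}
We now sum \eqref{eq:slow} and \eqref{eq:fast} over all vertices $v$. Right multiplication by a group element permutes the vertices, and so
\[
n^2\sum_vw(v)\lesssim n\sum_vw(v).
\]
This is impossible for large $n$.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

The Lipschitz bound in Theorem~\ref{thm:tree} does not extend to the setting of Theorem~\ref{thm:main}. Consider Rickman's rug, that is, the square $X=[0,1]^2$ with the metric
\[
d((x,y),(x',y'))\coloneqq|x-x'|+|y-y'|^{1/2}.
\]
It is chained and locally minor-free. Condition (iv) of Theorem~\ref{thm:main} with $\alpha=1$ would imply $\varrho\lesssim d$, and this is ruled out by the following statement.

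\begin{proposition}\label{prop:rug}
On Rickman's rug there is no geodesic metric $\varrho\le d$ for which $\id\colon(X,d)\to(X,\varrho)$ is a quasisymmetry.
\end{proposition}

\begin{proof}
Suppose that $\varrho$ is such a metric. Each horizontal segment is a non-constant Lipschitz curve in $(X,\varrho)$. The metric derivative of a Lipschitz curve exists almost everywhere, and its integral is the length of the curve \cite[Theorem 4.1.6]{AT}. So by Fubini's theorem there is $c>0$ such that the closed set
\[
E\coloneqq\{z\in[0,1-c]\times[0,1]:\varrho(z,z+(s,0))\ge cs\text{ for }0\le s\le c\}
\]
has positive area. Area is a doubling measure on $(X,d)$, and so $E$ has a point of density $z\in(0,1)^2$ with respect to $d$-balls.

Fix $m\in\N$, and let $r>0$ be small. A $\varrho$-geodesic $\gamma$ from $z$ to $z+(0,r^2)$ has $\varrho$-length at most $r$. By quasisymmetry it lies in $B_d(z,Cr)$, with $C$ independent of $m$ and $r$. If $r$ is small enough, each point of this ball lies within $d$-distance $r/m$ of $E$.

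Let $u,v\in\gamma$ with $d(u,v)\ge r/m$, and choose $e\in E$ with $d(u,e)\le r/m$. Then
\[
cr/m\le\varrho(u,e)+\varrho(u,e+(r/m,0))\le2\eta(2)\varrho(u,v).
\]
The curve $\gamma$ contains $m^2+1$ points in order whose second coordinates increase in steps of $r^2/m^2$. So its length is at least $cmr/(2\eta(2))$. For large $m$ this is a contradiction.
\end{proof}

Theorem~\ref{thm:sharp} shows that a characterization of all compact spaces that are quasisymmetrically equivalent to geodesic spaces must involve more than the geometry of individual arcs. We do not have such a characterization. The existence of walls in the sense of Definition~\ref{def:walls} is a sufficient condition for compact chained spaces, and it would be interesting to verify it under metric rather than topological assumptions. For example, we do not know whether every compact chained space of finite Nagata dimension is quasisymmetrically equivalent to a geodesic space.

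\begin{thebibliography}{CCLMST}

\bibitem[AGGNT]{AGGNT} I.~Abraham, C.~Gavoille, A.~Gupta, O.~Neiman, and K.~Talwar, \emph{Cops, robbers, and threatening skeletons: padded decomposition for minor-free graphs}, SIAM J. Comput. 48 (2019).

\bibitem[AT]{AT} L.~Ambrosio and P.~Tilli, \emph{Topics on Analysis in Metric Spaces}, Oxford Univ. Press, 2004.

\bibitem[An]{An} T.~Andreae, \emph{On a pursuit game played on graphs for which a minor is excluded}, J. Combin. Theory Ser. B 41 (1986).

\bibitem[Bi1]{Bi1} R.~H.~Bing, \emph{A convex metric for a locally connected continuum}, Bull. Amer. Math. Soc. 55 (1949).

\bibitem[Bi2]{Bi2} R.~H.~Bing, \emph{Partitioning a set}, Bull. Amer. Math. Soc. 55 (1949).

\bibitem[BM20]{BM20} M.~Bonk and D.~Meyer, \emph{Quasiconformal and geodesic trees}, Fund. Math. 250 (2020), 253--299.

\bibitem[BM22]{BM22} M.~Bonk and D.~Meyer, \emph{Uniformly branching trees}, Trans. Amer. Math. Soc. 375 (2022).

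\bibitem[CP]{CP} M.~Carrasco Piaggio, \emph{On the conformal gauge of a compact metric space}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[CCLMST]{CCLMST} H.-C.~Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than, \emph{Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more}, arXiv:2308.00555.

\bibitem[CCTZ]{CCTZ} H.-C.~Chang, J.~Conroy, Z.~Tan, and D.~W.~Zheng, \emph{Cutting planarians: planar emulators for string graphs}, STOC 2026.

\bibitem[CIV]{CIV} E.~K.~Chrontsios Garitsis, F.~Ioannidis, and V.~Vellis, \emph{Universal quasiconformal trees}, arXiv:2411.01726.

\bibitem[Da]{Da} J.~Davies, \emph{String graphs are quasi-isometric to planar graphs}, arXiv:2510.19602.

\bibitem[DHH]{DHH} J.~Davies, M.~Hatzel, and R.~Hickingbotham, \emph{Quasi-isometries between graphs with variable edge lengths}, preprint, 2025.

\bibitem[Di]{Di} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

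\bibitem[He]{He} J.~Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem[IV]{IV} F.~Ioannidis and V.~Vellis, \emph{Quasiconformal uniformization and extension for planar trees}, arXiv:2610.14236.

\bibitem[Kin]{Kin} K.~Kinneberg, \emph{Conformal dimension and boundaries of planar domains}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[MT]{MT} J.~Miller and Y.~Tian, \emph{The conformal dimension of the Brownian tree is one}, arXiv:2604.25769.

\bibitem[Mo]{Mo} E.~E.~Moise, \emph{Grille decomposition and convexification theorems for compact metric locally connected continua}, Bull. Amer. Math. Soc. 55 (1949).

\bibitem[TV]{TV} P.~Tukia and J.~V\"ais\"al\"a, \emph{Quasisymmetric embeddings of metric spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. 5 (1980), 97--114.

\end{thebibliography}

\end{document}
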